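\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restated}{Theorem \ref{main}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HF}{\widehat{HF}}

\begin{document}

\title[Cyclic branched covers of $P(3,-3,-2k-1)$]{A short proof that the cyclic branched covers of $P(3,-3,-2k-1)$ are L-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Issa and Turner that every cyclic branched cover of the pretzel knot $P(3,-3,-2k-1)$ is an L-space. One inequality, which follows directly from the surgery exact triangle with twisted coefficients, is applied twice. It bounds the rank of the Heegaard Floer homology of the $n$-fold cover by $(2^n-1)^2$, the order of the first homology. The proof uses no symmetry of the knots and no Khovanov homology.
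\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_n(K)$ be the $n$-fold cyclic cover of $S^3$ branched over a knot $K$. For which $n$ is $\Sigma_n(K)$ an L-space? To fix terms, put $h(Y)=\dim\HF(Y;\Z/2)$. A rational homology sphere $Y$ satisfies $h(Y)\geq |H_1(Y;\Z)|$ by \cite[Proposition 5.1]{OS04}, and it is an \emph{L-space} when equality holds. The question is a testing ground for the conjectured equivalence between being an L-space and having a fundamental group which is not left-orderable \cite{BGW13}.

For some knots the answer is ``all $n$''. Peters \cite{Pe09} proved this for a family of genus one two-bridge knots which contains the figure-eight knot and the stevedore knot $6_1$. Issa and Turner went beyond two-bridge knots with the pretzel knots $K_k=P(3,-3,-2k-1)$.

\begin{theorem}[\cite{IT20}]\label{main}
For every integer $k$ and every $n\geq 1$, the manifold $\Sigma_n(K_k)$ is an L-space.
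\end{theorem}

Their proof passes to the quotient by a $2$-periodic symmetry of $K_k$ in order to rewrite $\Sigma_n(K_k)$ as the double branched cover of another link. By tangle isotopies and an induction, they show that this link is two-fold quasi-alternating. It therefore has thin Khovanov homology by a theorem of Scaduto and Stoffregen \cite{SS18}, and the spectral sequence of Ozsv\'ath and Szab\'o \cite{OS05} gives the result, with $\Z/2$ coefficients as above.

We work in $\Sigma_n(K_k)$ itself and need none of these steps. We prove that
\begin{equation}\label{plan}
h(\Sigma_n(K_k))\ \leq\ h(\Sigma_n(K_0))\ \leq\ (2^n-1)^2\ =\ |H_1(\Sigma_n(K_k))|.
\end{equation}
Both inequalities are cases of Lemma \ref{bound}. That lemma bounds $h$ of a surgery on a link by a sum over the $0$-surgeries on its sublinks, omitting those which contain a non-separating sphere. For the first inequality only the empty sublink contributes. For the second, every sublink which contributes gives $S^3$, and the sum is a count of matchings of a $2n$-gon. No case of Theorem \ref{main} is assumed, not even Peters' case $K_0=6_1$. We do not recover the information about Khovanov homology which the original proof provides.

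Several ideas come from earlier work. The plan of untwisting down to $k=0$, one sheet at a time, is that of \cite{IT20}. Our non-separating spheres play the part of the unlinks there, and twisted coefficients play the part of the markings of \cite{SS18}. Using such a sphere to remove a term from the exact triangle is a device of Ai and Peters \cite{AP10} and Ni \cite{Ni13}. Related results are Gillespie's theorem on L-space fillings of manifolds of genus zero \cite{Gi16}, and the invariance of knot Floer homology under twisting the band of a band sum \cite{HW18,Wa22}. The chain link of Proposition \ref{chain} is the known description of $\Sigma_n(6_1)$ as a Takahashi manifold \cite{MV02}, which was also Peters' starting point. Lemma \ref{pushoffs} is a case of a classical computation for pretzel surfaces \cite{CT63}.

\subsection{Organization}
Section \ref{covers} gives two surgery descriptions and examines the $0$-surgeries on their sublinks. Section \ref{twisted} recalls twisted coefficients and derives the bound. We put these together to prove Theorem \ref{main} in Section \ref{conclusion}.

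\section{Surgery descriptions of the branched cyclic covers}\label{covers}

In this section we describe $\Sigma_n(K_k)$ by surgery in $\Sigma_n(K_0)$, and $\Sigma_n(K_0)$ by surgery in $S^3$. Since $\Sigma_1(K_k)=S^3$, we fix $n\geq2$ from now on. Surgery coefficients on a framed link are measured against the framing, and $1/0$-surgery is the trivial one. If a framed link in $M$ has been specified and $I$ is a set of its components, then $M_I$ denotes the result of $0$-surgery on the components in $I$. In particular $M_\emptyset=M$.

\begin{lemma}\label{homology}
The group $H_1(\Sigma_n(K_k))$ has order $(2^n-1)^2$.
\end{lemma}

\begin{proof}
For $p,q,r$ odd, the Alexander polynomial of $P(p,q,r)$ is
$\frac14\big((pq+qr+rp)(t-1)^2+(t+1)^2\big)$; see \cite[Chapter 6]{Li97}. For $K_k$ we have $pq+qr+rp=-9$, so $\Delta(t)=(2-t)(2-t^{-1})$ up to a unit. By Fox's formula \cite[Chapter 9]{Li97}, the order is $\prod_{\zeta^n=1}|\Delta(\zeta)|=(2^n-1)^2$.
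\end{proof}

Let $F$ be the standard Seifert surface of $K_0$, made of two disks and three vertical bands with $3$, $-3$ and $-1$ half-twists; see Figure \ref{surface}. Let $\alpha\subset F$ be the non-separating curve which runs down the first band and up the second. Let $D$ be a small disk cutting across the third band, and let $c=\partial D$. We frame $c$ by its Seifert longitude $\lambda$, taken to be a slightly larger concentric circle.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85,thick]
\filldraw[fill=gray!20,even odd rule,rounded corners=3pt]
 (-0.35,-2) rectangle (6.35,2)
 (0.35,-1.3) rectangle (2.65,1.3)
 (3.35,-1.3) rectangle (5.65,1.3);
\draw[blue,rounded corners=3pt] (0,-1.65) rectangle (3,1.65);
\foreach \x/\lab in {0/3,3/-3,6/-1}{
 \filldraw[fill=white] (\x-0.5,-0.4) rectangle (\x+0.5,0.4);
 \node at (\x,0) {$\lab$};}
\draw[red] (5.6,1.02) arc[start angle=120,end angle=420,x radius=0.8,y radius=0.2];
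\node[red] at (7.1,0.85) {$c$};
\node[blue] at (3.35,1.65) {$\alpha$};
\foreach \x/\lab in {-1.5/v,1.5/u,4.5/w}{
 \fill (\x,0) circle (2pt) node[above] {$\lab$};}
\end{tikzpicture}
\caption{The surface $F$. The boxes contain signed half-twists. The arcs $u,v,w$ cross the projection sphere at the three dots.}
\label{surface}
\end{figure}

\begin{lemma}\label{pushoffs}
The two sides of $F$ can be labelled so that, in $S^3\setminus(F\cup c)$, the push-off $\alpha^+$ is freely homotopic to $\lambda$, and the push-off $\alpha^-$ is freely homotopic to a product of two conjugates of $\lambda$.
\end{lemma}

\begin{proof}
The set $F\cup D$ collapses to a theta graph in the projection sphere. Its complement therefore deformation retracts to the dual graph, which has a vertex on each side of the sphere and the three edges $u,v,w$ of Figure \ref{surface}.

At each half-twist of a band, a push-off crosses the sphere, and it does so alternately to the left and to the right of the band. Let $\alpha^+$ be the push-off whose first crossing on the way down the first band is along $u$. Orient $u,v,w$ away from the side on which $\alpha^+$ starts. Going down the first band, $\alpha^+$ reads $uv^{-1}u$ and $\alpha^-$ reads $v^{-1}uv^{-1}$. The second band is the reflection of the first in the vertical plane between them, so going down it we read the same words with $w$ in place of $v$. Suitably oriented, $\lambda$ reads $z=v^{-1}w$. Hence
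\begin{align*}
\alpha^+&\simeq(uv^{-1}u)(uw^{-1}u)^{-1}=uzu^{-1},\\
\alpha^-&\simeq(v^{-1}uv^{-1})(w^{-1}uw^{-1})^{-1}=(v^{-1}u)\,z\,(v^{-1}u)^{-1}\,z.\qedhere
\end{align*}
\end{proof}

The manifold $\Sigma_n(K_0)$ is the union of $n$ copies $H_1,\ldots,H_n$ of $S^3$ cut open along $F$, with the negative face of $H_j$ glued to the positive face of $H_{j+1}$ for $j$ modulo $n$. Write $c_j,\lambda_j\subset H_j$ and $\alpha_j^\pm\subset\partial H_j$ for the copies of $c,\lambda$ and $\alpha^\pm$. The gluing identifies $\alpha_j^-$ with $\alpha_{j+1}^+$.

\begin{proposition}\label{spheres}
The manifold $\Sigma_n(K_k)$ is obtained from $M=\Sigma_n(K_0)$ by $\pm1/k$-surgery on each of $c_1,\ldots,c_n$. For every non-empty set $I$ of these curves, $M_I$ contains a non-separating sphere.
\end{proposition}

\begin{proof}
With the appropriate sign, $\pm1/k$-surgery on $c$ adds $-2k$ half-twists to the third band, and so turns $F$ into a Seifert surface for $K_k$. Doing this in every $H_j$ gives the first claim.

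For the second, renumber cyclically so that $c_1\in I$. Let $Z$ be $M_I$ cut open along the copy $F'$ of $F$ between $H_n$ and $H_1$. The homotopies of Lemma \ref{pushoffs} miss $c$, so they are available in every sheet of $Z$. The curve $\lambda_1$ bounds a disk in the surgery torus. If $\lambda_j$ is null-homotopic in $Z$ and $j<n$, then so is $\alpha_j^-=\alpha_{j+1}^+$, and hence so is $\lambda_{j+1}$. Thus every $\lambda_j$ is null-homotopic in $Z$, and so are the disjoint simple closed curves $\alpha_1^+,\alpha_n^-\subset\partial Z$.

By Dehn's lemma these two curves bound properly embedded disks in $Z$, which we make disjoint by cutting and pasting along innermost circles. In $M_I$ the disks join up to form a sphere meeting $F'$ exactly in its copy of $\alpha$. A closed curve on $F'$ which crosses $\alpha$ once crosses this sphere once.
\end{proof}

\begin{proposition}\label{chain}
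The manifold $\Sigma_n(K_0)$ is obtained from $S^3$ by surgery on a closed chain of $2n$ unknots, with coefficients alternately $\pm1$ and $\pm1/2$. Call a set $I$ of components \emph{even} if it is not the whole chain and each of its maximal runs of consecutive components has even length. If $I$ is even then $S^3_I\cong S^3$. Otherwise $S^3_I$ contains a non-separating sphere.
\end{proposition}

\begin{proof}
Up to mirroring, $K_0$ is the twist knot $6_1$: it has a diagram with seven crossings, and no other such knot has its Alexander polynomial. So it is obtained from the component $U$ of the Borromean rings $U\cup a\cup b$ by $\pm1$-surgery on $a$ and $\pm1/2$-surgery on $b$. The signs will not matter. In the solid torus $S^3\setminus U$, the link $a\cup b$ is the Bing double of the core, a closed chain of two unknots. Its preimage in $\Sigma_n(U)=S^3$ is a closed chain of $2n$ unknots. Each of $a$ and $b$ bounds a disk missing $U$, so the surgery coefficients lift unchanged.

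If $I$ is not the whole chain, it is a split union of open chains. An end component of an open chain is a $0$-framed meridian of its neighbour, so the two can be erased together without changing the surgered manifold. Hence $0$-surgery on an open chain gives $S^3$ if its length is even, and $S^1\times S^2$ if its length is odd.

If $I$ is the whole chain, then $S^3_I$ is an $n$-fold cyclic cover of the $0$-surgery on $a\cup b$, branched over $U$. By the symmetry of the Borromean rings, $a$ also bounds a disk which misses $b$ and meets $U$ twice. The surgery caps this disk off to a sphere. Its preimage is a cyclic cover of a sphere branched over two points, so it is again a sphere. It meets the core of the surgery torus at any lift of $a$ exactly once, so it does not separate.
\end{proof}

\section{Twisted coefficients}\label{twisted}

In this section we recall the Floer homology that we need. All $3$-manifolds are connected and oriented. Let $\Lambda$ be the universal Novikov field over $\Z/2$, with variable $T$. An oriented closed curve $\eta$ in a closed $3$-manifold $Y$ makes $\Lambda$ into a module $\Lambda_\eta$ over the group ring of $H^1(Y)$, in which a class $\phi$ acts by $T^{\phi(\eta)}$. Let $h_\eta(Y)$ be the dimension over $\Lambda$ of the twisted group $\HF(Y;\Lambda_\eta)$ of \cite[Section 8]{OS04}. We use three standard properties.

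\begin{enumerate}
\item\label{qhs} If $Y$ is a rational homology sphere, then $h_\eta(Y)=h(Y)$.
\item\label{vanish} If $Y$ contains an embedded sphere $S$ with $\eta\cdot S\neq0$, then $h_\eta(Y)=0$.
\item\label{triangle} Let $Y_1,Y_2,Y_3$ be Dehn fillings of a compact manifold $N$ with torus boundary, along slopes which pairwise intersect once, and let $\eta\subset N$. Then $h_\eta(Y_1)\leq h_\eta(Y_2)+h_\eta(Y_3)$.
\end{enumerate}

Property \eqref{qhs} holds because $H^1(Y)=0$. Property \eqref{vanish} follows from the K\"unneth formula, since the complex of the $S^1\times S^2$ summand is given by the isomorphism $1-T^{\eta\cdot S}\colon\Lambda\to\Lambda$; see \cite[Section 2.2]{AP10} or \cite[Theorem 1.1]{AL19}. Property \eqref{triangle} holds because the three groups form the surgery exact triangle \cite[Theorem 3.1]{AP10}. (The Novikov field in \cite{AP10} has real coefficients, but the proof there applies unchanged over $\Z/2$. See also the last section of \cite{HM18} for twisted triangles in characteristic two.)

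\begin{lemma}\label{bound}
Let $Y$ be a rational homology sphere obtained by $(1/q_1,\ldots,1/q_m)$-surgery on a framed link in a closed $3$-manifold $M$, where $q_i\in\Z$. Let $\mathcal E$ be a collection of subsets of $\{1,\ldots,m\}$. Suppose that $M_I$ is a rational homology sphere for $I\in\mathcal E$, and contains a non-separating sphere for $I\notin\mathcal E$. Then
\[
h(Y)\leq\sum_{I\in\mathcal E}h(M_I)\prod_{i\in I}|q_i|.
\]
\end{lemma}

\begin{proof}
Let $X$ be the exterior of the link. For each $I\notin\mathcal E$ choose a non-separating sphere $S_I\subset M_I$. Since $H_1(X)\to H_1(M_I)$ is onto, intersection with $S_I$ is a non-zero homomorphism $H_1(X)\to\Z$. There are finitely many of these homomorphisms, so some closed curve $\eta\subset X$ lies in none of their kernels.

Consider one boundary torus of $X$, with meridian $\mu$ and framing curve $\ell$. Fill the other tori in any way, and write $f(s)$ for $h_\eta$ of the filling along the slope $s$. The slopes $\ell$, $\mu+q\ell$ and $\mu+(q\pm1)\ell$ pairwise intersect once. So \eqref{triangle} and induction on $|q|$ give $f(\mu+q\ell)\leq f(\mu)+|q|f(\ell)$. Applying this to each torus in turn, we get
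\[
h_\eta(Y)\leq\sum_{I\subseteq\{1,\ldots,m\}}h_\eta(M_I)\prod_{i\in I}|q_i|.
\]
The terms with $I\notin\mathcal E$ vanish by \eqref{vanish}, and everywhere else $h_\eta=h$ by \eqref{qhs}.
\end{proof}

\section{$\Sigma_n(K_k)$ are L-spaces}\label{conclusion}

It remains to apply Lemma \ref{bound} to the two links of Section \ref{covers}. We begin with the chain.

\begin{lemma}\label{count}
We have $h(\Sigma_n(K_0))\leq(2^n-1)^2$.
\end{lemma}

\begin{proof}
Exactly half of the components in an even set $I$ have coefficient $\pm1/2$. Since $h(S^3)=1$, Proposition \ref{chain} and Lemma \ref{bound} give
\[
h(\Sigma_n(K_0))\leq\sum_{I\text{ even}}2^{|I|/2}.
\]
Regard the components as the vertices of a $2n$-gon. A \emph{matching} is a set of pairwise disjoint edges, and we give a matching with $e$ edges the weight $2^e$. Sending a matching to the set of vertices it covers is a bijection from the matchings which miss some vertex to the even sets. So the sum above is the total weight of these matchings.

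A matching is a labelling of the $2n$ edges as unused or used, with no two consecutive edges used. The total weight of all matchings is therefore
\[
\operatorname{tr}\begin{pmatrix}1&2\\1&0\end{pmatrix}^{2n}=4^n+1,
\]
as the matrix has eigenvalues $2$ and $-1$. Exactly two matchings cover every vertex, and each has weight $2^n$. Removing them leaves $4^n+1-2\cdot2^n=(2^n-1)^2$.
\end{proof}

\begin{restated}
For every integer $k$ and every $n\geq 1$, the manifold $\Sigma_n(K_k)$ is an L-space.
\end{restated}

\begin{proof}
For $n=1$ the manifold is $S^3$, so let $n\geq2$. By Lemma \ref{homology}, both $\Sigma_n(K_k)$ and $\Sigma_n(K_0)$ are rational homology spheres. By Proposition \ref{spheres}, Lemma \ref{bound} applies to the link $c_1\cup\cdots\cup c_n$ with $\mathcal E=\{\emptyset\}$, and gives $h(\Sigma_n(K_k))\leq h(\Sigma_n(K_0))$. Lemmas \ref{count} and \ref{homology} supply the rest of \eqref{plan}. Since $h(Y)\geq|H_1(Y)|$ for every rational homology sphere $Y$, we conclude that $h(\Sigma_n(K_k))=|H_1(\Sigma_n(K_k))|$.
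\end{proof}

\end{document}
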